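\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Shrinking solitons with vanishing Weyl tensor]{On a short proof of the classification of shrinking solitons with vanishing Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Ni--Wallach classification of gradient shrinking solitons which are three dimensional or locally conformally flat. It rests on a formula writing Hamilton's pinching polynomial as a sum of squares in every dimension, and on an integration by parts whose error term contains no derivative of the curvature. No sign or growth condition on the curvature is needed.
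\end{abstract}

\maketitle

\section{Introduction}

In \cite{NW} Ni and Wallach obtained the following classification. Throughout, solitons are complete and connected, and $r$ is the distance from a fixed point.

\begin{theorem}\label{nw}
Let $(M^n,g)$ be a gradient shrinking soliton, locally conformally flat if $n\ge4$. Suppose either that $M$ is compact, or that $\Ric\ge0$ and $|R_{ijkl}|\le e^{a(r+1)}$ for some $a>0$. Then $M$ is covered by $\R^n$, $\Sph^n$ or $\Sph^{n-1}\times\R$.
\end{theorem}

For $n=3$ this contains the results of Ivey \cite{Iv} and Perelman \cite{P} on the shrinking models for singularities of the Ricci flow. The curvature hypotheses were later removed by Cao, Chen and Zhu \cite{CCZ} for $n=3$ and by Zhang \cite{Z} in general, by means of local pinching estimates of Hamilton--Ivey type.

Two methods are known to treat all dimensions $n\geq 3$ together. Write $S$ for the scalar curvature. The method of \cite{NW}, modelled on Huisken's work \cite{Hu}, integrates the equation for $|\Ric|^2/S^2$ or $|R_{ijkl}|^2/S^2$. The integration is justified by Shi's derivative estimates and by lower bounds for $S$ and for the potential. The sign of the reaction term comes from a constrained extremal problem for a cubic. Catino's variant \cite{Ca} uses a Liouville theorem, but keeps the cubic inequality and a pointwise bound for $|\Ric|$ in terms of $S$. The second method, due to Eminenti, La Nave and Mantegazza \cite{ELM} and to Petersen and Wylie \cite{PW}, works with the least eigenvalue of $\Ric$. This function is not smooth, and \cite{PW} develops a Liouville theorem for barrier subsolutions, by heat kernel smoothing, and a minimum principle for tensors. Together with an estimate of Munteanu and Sesum \cite{MS}, this also removes the curvature hypotheses.

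Our purpose is to prove the unrestricted statement, and hence Theorem \ref{nw}, without any of this machinery.

\begin{theorem}\label{main}
Let $(M^n,g)$, $n\ge2$, be a gradient shrinking soliton, locally conformally flat if $n\ge4$. Then the universal cover of $M$ is $\R^n$, $\Sph^n$ or $\Sph^{n-1}\times\R$.
\end{theorem}

Only the sphere in this list has positive Ricci curvature, so we also recover the compactness assertion of \cite{NW}.

\begin{corollary}
A soliton as in Theorem \ref{main} with $\Ric>0$ is compact.
\end{corollary}

The theorem is known, and the idea of comparing the curvature with $S$ is that of \cite{H82,Hu,NW}. Two steps make the proof short. First, we test the equation for the smooth tensor $\Ric/S$ against that tensor itself. The only error term is then $\int|\nabla\phi|^2|\Ric|^2e^{-f}$, where $\phi$ is a cut-off function and $f$ is the potential. Second, the reaction term is an explicit sum of squares, formula \eqref{sos}, which displays both its sign and its zeros. For $n=3$ this formula is Hamilton's \cite{H82}; we have not found it in the literature for $n\ge4$. From soliton theory we quote only the pointwise identities \eqref{first} and \eqref{second}. Everything else is proved here from textbook Riemannian geometry and the scalar strong maximum principle.

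There are other short arguments for parts of Theorem \ref{nw}. That of Cao, Wang and Zhang \cite{CWZ} uses the vanishing of the Cotton tensor, which is not given when $n=3$. Munteanu and Wang \cite{MW}, and recently Shi and Xu \cite{SX}, prove in all dimensions that nonnegative sectional curvature and $\Ric>0$ force compactness. To classify along that route one must still establish the sign of the sectional curvature and then treat the compact solitons.

\section{Preliminaries}

A gradient shrinking soliton carries a function $f$ with
\[
\Ric+\nabla^2f=\tfrac12g .
\]
Our sign convention makes $R_{ijij}$ a sectional curvature in an orthonormal frame. Put $\Delta_f=\Delta-\nabla_{\nabla f}$ and $Q_{ij}=\sum_{k,l}R_{ikjl}R_{kl}$, so that $\operatorname{tr}Q=|\Ric|^2$. After a constant is added to $f$, one has the standard identities
\begin{gather}
\nabla S=2\Ric(\nabla f),\qquad S+|\nabla f|^2=f,\label{first}\\
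\Delta_f\Ric=\Ric-2Q,\qquad \Delta_fS=S-2|\Ric|^2;\label{second}
\end{gather}
see for instance \cite[Section 2]{PW}.

All integrals are over $M$ and are taken with respect to $d\mu=e^{-f}dv_g$, for which $\Delta_f$ is symmetric. For $k\ge1$ we use the Lipschitz cut-off function
\[
\phi=\min\{1,\max\{2-r/k,0\}\}.
\]
It has compact support, equals $1$ on $\{r\le k\}$, and satisfies $|\nabla\phi|\le1/k$. For any locally Lipschitz function $\psi$ and tensor $U$ the product rule gives
\begin{equation}\label{product}
\langle\nabla U,\nabla(\psi^2U)\rangle=|\nabla(\psi U)|^2-|\nabla\psi|^2|U|^2 .
\end{equation}

We need three known facts, and include their proofs. The first is due to Morgan \cite{Mo}; see also \cite{WW}.

\begin{lemma}\label{volume}
For every $a\geq 0$ we have $\int e^{ar}<\infty$.
\end{lemma}

\begin{proof}
Write $d\mu=A\,dr\,d\theta$ in polar coordinates. Before the cut locus, $\partial_r\log A=\Delta r-\partial_rf$, so the Riccati equation gives
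\[
\partial_r^2\log A=-|\nabla^2r|^2-(\Ric+\nabla^2f)(\partial_r,\partial_r)\le-\tfrac12 .
\]
Integrating twice from a small geodesic sphere, we get $A\le\exp(C+Cr-r^2/4)$ with $C$ independent of $\theta$.
\end{proof}

The inequality $S\ge0$ in the next lemma is due to B.-L. Chen \cite{Ch}; an elliptic proof appears in \cite{PRS}.

\begin{lemma}\label{positive}
Either $S>0$ everywhere, or $\Ric\equiv0$.
\end{lemma}

\begin{proof}
Let $u=\max\{-S,0\}$. Where $u>0$, \eqref{second} gives $\Delta_fS\le-\frac2nu^2$. Multiply by $\phi^6u$, integrate by parts, and use \eqref{product} with $\psi=\phi^3$:
\[
\frac2n\int\phi^6u^3\le-\int\langle\nabla u,\nabla(\phi^6u)\rangle\le9\int\phi^4u^2|\nabla\phi|^2 .
\]
By H\"older's inequality, $\int\phi^6u^3\le(9n/2)^3k^{-6}\mu(M)$. Letting $k\to\infty$ shows that $S\ge0$. Since $\Delta_fS\le S$, the strong maximum principle gives $S>0$ or $S\equiv0$. In the latter case $\Ric\equiv0$ by \eqref{second}.
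\end{proof}

The last lemma and its proof come from \cite{MS}.

\begin{lemma}\label{ltwo}
$\int|\Ric|^2<\infty$.
\end{lemma}

\begin{proof}
As $S\ge0$, \eqref{first} gives $|\nabla f|^2\le f$. Thus $\sqrt{1+f}$ is Lipschitz, and $\int f<\infty$ by Lemma \ref{volume}. From \eqref{second} and \eqref{first},
\[
2\int\phi^2|\Ric|^2=\int\bigl(\phi^2S+4\phi\Ric(\nabla f,\nabla\phi)\bigr)
\le\int\phi^2|\Ric|^2+\int\bigl(S+4|\nabla f|^2\bigr).
\]
Hence $\int\phi^2|\Ric|^2\le4\int f$ for every $k$.
\end{proof}

These two computations serve only to remove the hypotheses of Theorem \ref{nw}. Under those hypotheses $S\ge0$ is immediate (for compact $M$, evaluate \eqref{second} at a minimum of $S$), and Lemma \ref{ltwo} follows at once from Lemma \ref{volume}.

\section{Two dimensional case}

The following result goes back to Hamilton \cite{H88}. We use the Killing field exploited by Chen, Lu and Tian \cite{CLT}, and compare its periods at two zeros.

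\begin{proposition}\label{surface}
A simply connected two dimensional gradient shrinking soliton with $S>0$ is a round sphere.
\end{proposition}

\begin{proof}
Here $\Ric=\frac S2g$, so $\nabla^2f=\frac{1-S}2g$. By \eqref{first}, $\nabla\log S=\nabla f$ and
\begin{equation}\label{conserved}
S-\log S+|\nabla f|^2=\text{constant}.
\end{equation}
In particular $S$ has a positive lower bound, and the surface is compact by Myers' theorem.

Let $S$ attain its minimum $a$ at $p_-$ and its maximum $b$ at $p_+$, and suppose that $a<b$. Since $\nabla f$ vanishes at $p_\pm$, \eqref{conserved} gives $a-\log a=b-\log b$. This forces $a<1<b$.

Let $J$ be the rotation through a right angle and $X=J\nabla f$. Then $\nabla X=\frac{1-S}2J$ is skew, so $X$ is a Killing field. Its flow fixes $p_-$ and $p_+$, and rotates the tangent planes there with least periods $4\pi/(1-a)$ and $4\pi/(b-1)$. An isometry fixing a point is the identity exactly when its differential there is the identity, so the two periods agree. Thus $a=1-s$ and $b=1+s$ with $0<s<1$, and
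\[
2s=b-a=\log\frac{1+s}{1-s}=2s+\frac23s^3+\frac25s^5+\cdots,
\]
which is impossible. Hence $S$ is a positive constant.
\end{proof}

\section{High dimension: an integral identity}

In this section nothing is assumed about the Weyl tensor. Suppose that $S>0$, and set
\[
T=\frac{\Ric}{S},\qquad P=|\Ric|^4-S\langle Q,\Ric\rangle .
\]
Up to a constant factor, $P$ is the reaction term of \cite{H82} and \cite{NW}. The computation below is the usual division by a positive solution; compare the treatment of Huisken's theorem by Colding and Minicozzi \cite{CM}.

\begin{proposition}\label{parallel}
We have
\begin{equation}\label{identity}
\int\Bigl(S^2|\nabla(\phi T)|^2+\frac{2P}{S}\phi^2\Bigr)=\int|\nabla\phi|^2|\Ric|^2 .
\end{equation}
Consequently, if $P\ge0$ on $M$, then $\nabla T\equiv0$ and $P\equiv0$.
\end{proposition}

\begin{proof}
Since $S^2\nabla T=S\nabla\Ric-\nabla S\otimes\Ric$, \eqref{second} gives
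\[
e^f\sum_p\nabla_p\bigl(e^{-f}S^2\nabla_pT\bigr)=S\Delta_f\Ric-(\Delta_fS)\Ric=2\bigl(|\Ric|^2\Ric-SQ\bigr).
\]
The inner product of the right side with $T$ is $2P/S$. Pairing with $\phi^2T$ and integrating by parts, we find
\[
\int\frac{2P}S\phi^2=-\int S^2\langle\nabla T,\nabla(\phi^2T)\rangle .
\]
By \eqref{product} this is \eqref{identity}. The right side of \eqref{identity} is at most $k^{-2}\int|\Ric|^2$, which tends to zero by Lemma \ref{ltwo}. If $P\ge0$, the integrand on the left is nonnegative and equals $S^2|\nabla T|^2+2P/S$ on $\{r<k\}$. Let $k\to\infty$.
\end{proof}

\section{High dimension: vanishing Weyl tensor}

We begin with the algebra. Let $n\ge3$ and suppose that the Weyl tensor vanishes, as it always does for $n=3$. At a given point choose an orthonormal eigenbasis of $\Ric$, with eigenvalues $\rho_1\le\dots\le\rho_n$, and put $m=S/(n-1)$. Then
\begin{equation}\label{sectional}
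(n-2)R_{ijij}=\rho_i+\rho_j-m\qquad(i\ne j).
\end{equation}

\begin{proposition}\label{algebra}
With this notation,
\begin{equation}\label{sos}
(n-2)P=\sum_{i<j}(\rho_i-\rho_j)^2\Bigl[(\rho_i+\rho_j-m)^2+\sum_{l\ne i,j}(\rho_l-m)^2\Bigr].
\end{equation}
Thus $P\ge0$. If $P=0$ and $S>0$, then either

(i) $\rho_1=\dots=\rho_n$, or

(ii) $\rho_1=0$ and $\rho_2=\dots=\rho_n=m$.
\end{proposition}

\begin{proof}
Let $q_i=Q_{ii}=\sum_{l\ne i}R_{ilil}\rho_l$. As $\sum q_i=|\Ric|^2$, we have
\[
P=\sum_i\rho_i^2\sum_jq_j-\sum_i\rho_iq_i\sum_j\rho_j=\sum_{i<j}(\rho_i-\rho_j)(\rho_iq_j-\rho_jq_i).
\]
By \eqref{sectional}, $(n-2)q_i=c+nm\rho_i-2\rho_i^2$, where $c=|\Ric|^2-(n-1)m^2$. Therefore
\[
(n-2)(\rho_iq_j-\rho_jq_i)=(\rho_i-\rho_j)(c+2\rho_i\rho_j).
\]
Now
\[
c+2\rho_i\rho_j=(\rho_i+\rho_j)^2+\sum_{l\ne i,j}\rho_l^2-(n-1)m^2 .
\]
The $n-1$ numbers $\rho_i+\rho_j$ and $\rho_l$ $(l\ne i,j)$ have mean $m$, so this is the bracket in \eqref{sos}.

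Suppose that $P=0$, $S>0$ and $\rho_1<\rho_n$. The term $(i,j)=(1,n)$ of \eqref{sos} gives $\rho_2=m>S/n\ge\rho_1$. The term $(1,2)$ then gives $\rho_1+\rho_2=\rho_3=\dots=\rho_n=m$, which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The universal cover is again a gradient shrinking soliton, so we may take $M$ simply connected. If $\Ric\equiv0$, then $M$ is flat and hence is $\R^n$. By Lemma \ref{positive} we may therefore assume $S>0$, and by Proposition \ref{surface} we may assume $n\ge3$.

Propositions \ref{algebra} and \ref{parallel} show that $T$ is parallel and $P\equiv0$. The eigenvalues of $T$ are thus constant, and the same alternative of Proposition \ref{algebra} holds at every point. In case (i) put $N=M$. In case (ii) the kernel of $T$ is a parallel line field, and de Rham's theorem gives $M=N\times\R$.

In both cases $N$ is complete and simply connected. It is a Riemannian factor of $M$, so the restriction of $f$ makes it a gradient shrinking soliton, with scalar curvature $S>0$. Let $d=\dim N$. By \eqref{sectional}, every plane tangent to $N$ has sectional curvature $S/(d(d-1))$. If $d\ge3$, this is constant by Schur's lemma, and $N$ is a round sphere. If $d=2$, Proposition \ref{surface} gives the same conclusion.
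\end{proof}

\begin{remark}
(1) Merging two numbers to obtain $c+2\rho_i\rho_j\ge0$ is an old device. It solves Problem B5 of the 1977 Putnam competition, and the inequality is familiar in submanifold geometry from a lemma of B.-Y. Chen \cite{BYC}. The point of Proposition \ref{algebra} is that exactly this quantity is a factor of $\rho_iq_j-\rho_jq_i$.

(2) When $n=3$, a separate argument for surfaces is needed after Proposition \ref{parallel}. Indeed, $\nabla T=0$ and $P=0$ hold on the product of a line with any positively curved surface.
\end{remark}

\end{document}
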